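\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\DV{{\rm D}^{\scriptscriptstyle V}\!}
\def\DH{{\rm D}^{\scriptscriptstyle H}\!}
\def\dver{d^{\scriptscriptstyle V}}
\def\dhor{d^{\scriptscriptstyle H}}
\def\fpd#1#2{\frac{\partial #1}{\partial #2}}
\def\lie{{\mathcal{L}}_{\Gamma}}
\def\R{\mathbb{R}}
\def\T{{\bf T}}
\def\onehalf{{\textstyle\frac12}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A short proof of the multiplier conditions for Lagrangian
systems with dissipative or gyroscopic forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} Mestdag, Sarlet and Crampin characterized, by
three conditions on a multiplier matrix $g$ alone, the second-order
systems which can be written as Lagrangian equations with a dissipation
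function. We prove their theorem by showing that $g$ is such a
multiplier precisely when a certain 2-form, linear in $g$, is exact.
The three conditions are the components of the exterior derivative of
that form. Only the product rule and the Poincar\'e lemma are used.
With one further lemma we also obtain their other three theorems on
multipliers, one of them with a smoothness hypothesis removed.}
\end{quote}

\section{Introduction}

When does a system of second-order equations
$\ddot q^i=f^i(q,\dot q)$ have a Lagrangian description, if certain
non-conservative forces are allowed to remain? In its local form the
question asks for a non-singular symmetric matrix $g_{ij}(q,\dot q)$,
the multiplier, and a function $L(q,\dot q)$ such that
\begin{equation}
g_{ij}(\ddot q^j-f^j)\equiv
\frac{d}{dt}\left(\fpd{L}{\dot q^i}\right)-\fpd{L}{q^i}-\sigma_i,
\label{problem}
\end{equation}
with a force $\sigma$ of a specified type. Mestdag, Sarlet and Crampin
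\cite{MSC} studied dissipative and gyroscopic forces, which are
respectively
\[
\sigma_i=\fpd{D}{\dot q^i}\qquad\mbox{and}\qquad
\sigma_i=\Omega_{ki}(q)\,\dot q^k,\quad \Omega_{ki}=-\Omega_{ik},
\]
the function $D(q,\dot q)$ being unrestricted. Their central result
\cite[Theorem~3]{MSC} eliminates both $L$ and $D$. It says that $g$ is
a multiplier for a dissipative representation if and only if
\begin{equation}
\DV g\ \mbox{is symmetric},\qquad \DH g\ \mbox{is symmetric},\qquad
\sum_{X,Y,Z}g(R(X,Y),Z)=0. \label{conditions}
\end{equation}
Here $\DV g$ and $\DH g$ are the vertical and horizontal covariant
differentials of $g$, $R$ is the curvature of the connection defined by
the system, and the sum is cyclic. Our purpose is to give a simpler
proof of this theorem. We will not try to solve the conditions for $g$.

Let us recall how the result has been reached before. In \cite{MSC} it
is deduced, through five lemmas on the calculus of forms along the
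tangent bundle projection, from a first characterization which still
contains $D$. For equations in implicit form, Crampin, Mestdag and
Sarlet \cite{CMS} improved a criterion of Kielau and Maisser \cite{KM}
and gave a short coordinate proof of its sufficiency. The appendix of
\cite{MSC} treats that criterion by the variational sequence, but does
not carry out its identification with (\ref{conditions}). The shortest
complete treatment known to us is that of Bucataru and Constantinescu
\cite[Section~4]{BC}. It is a cycle of four implications in the
Fr\"olicher--Nijenhuis calculus, which passes through Helmholtz
conditions for a general force. Apart from the appendix just mentioned,
all these proofs start from a provisional Lagrangian or
Poincar\'e--Cartan form. They show that its defect does not depend on
the velocities, show separately that the defect is closed, and then
correct the first choice.

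The proof given here has none of these stages. It attaches a 2-form
$\omega$ to $g$ and consists of the equivalences
\[
\mbox{$L$ and $D$ exist}\iff\mbox{$\omega$ is exact}
\iff d\omega=0\iff(\ref{conditions}).
\]
Any primitive of $\omega$ leads to a Lagrangian that needs no
correction, and necessity comes together with sufficiency. The Jacobi
endomorphism, the dynamical covariant derivative, the Bianchi identity
and the commutation rules for covariant derivatives do not occur.

The ingredients, all proved below, have their own history. The form
$\omega$, and the passage from a closed form vanishing on the fibres to
a Lagrangian, come from Crampin's treatment of the conservative problem
\cite{Cra81}; in \cite{MCS} the form is called the K\"ahler lift of
$g$. Lemma~\ref{curl} is essentially Theorem~3.4 of Bucataru and Miron
\cite{BM}. Both devices appear in the recent work of Prince, Mestdag
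and Mart\'{\i}n de Diego \cite[Section~3]{PMM}. There, generalized
Helmholtz conditions arise as the closure conditions of a 2-form which
carries the force among its unknowns, and Section~5.3 of that paper
relates them to dissipative systems. Our contribution is to put the
ingredients together so that $g$ is the only unknown and nothing else
is needed. We have not been able to compare with the sequel \cite{MSC2}
to \cite{MSC}, and claim no priority for the 2-form reformulation as
such.

Section~2 fixes the notation, and Section~3 contains the whole proof of
the main theorem. In Section~4 we derive Theorems~1, 2 and~4 of
\cite{MSC}. Section~5 has two examples and remarks on the global and
time-dependent problems.

\section{Basic set-up}

All objects are smooth. As in \cite{MSC} the problem is local, so we
work on a coordinate domain $M=U\times W$ in $TQ$, with coordinates
$(q,v)$, where $U$ and $W$ are convex open subsets of $\R^n$. The set
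$W$ may be the whole of $\R^n$, and it need not contain the origin.
Write $\partial_i=\partial/\partial q^i$ and
$V_i=\partial/\partial v^i$. The system is represented by the vector
field $\Gamma=v^i\partial_i+f^iV_i$, and we put
\[
\Gamma^j_i=-\onehalf V_i(f^j),\qquad
H_i=\partial_i-\Gamma^j_iV_j,\qquad
\eta^i=dv^i+\Gamma^i_j\,dq^j .
\]
Thus $dF=H_i(F)\,dq^i+V_i(F)\,\eta^i$ for every function $F$. The
coefficients $\Gamma^k_{ij}=V_j(\Gamma^k_i)$ are symmetric in $i,j$.
The tensors $\DV g$, $\DH g$ and $R$ in (\ref{conditions}) have,
respectively, the components
\begin{gather*}
V_k(g_{ij}),\qquad
g_{ij|k}=H_k(g_{ij})-g_{lj}\Gamma^l_{ik}-g_{il}\Gamma^l_{jk},\\
R^l_{ij}=H_j(\Gamma^l_i)-H_i(\Gamma^l_j).
\end{gather*}

To a function $L$ we associate its momenta $p_j=V_j(L)$, its Hessian
$V_i(p_j)$, the 1-form $\theta_L=p_j\,dq^j$, and its {\em force\/}
\[
\sigma_L=\sigma_j\,dq^j,\qquad \sigma_j=\Gamma(p_j)-\partial_jL .
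\]
The Euler--Lagrange expressions of $L$ equal
$V_k(p_j)(\ddot q^k-f^k)+\sigma_j$. So (\ref{problem}) says that $g$ is
the Hessian of $L$ and $\sigma$ is its force. We call a symmetric $g$ a
{\em dissipative multiplier\/} if it is the Hessian of some $L$ with
$\sigma_j=V_j(D)$ for some $D$, and define gyroscopic multipliers
likewise. Non-singularity of $g$ is the same thing as regularity of
$L$. It is used nowhere below and can be added to both sides of every
equivalence.

Besides the Poincar\'e lemma on convex sets, we need its simplest case
in the variables $v$, with $q$ as a parameter.

\begin{lem}\label{grad}
If $V_i(u_j)=V_j(u_i)$, then $u_j=V_j(F)$ for some function $F$.
\end{lem}

\begin{proof}
Fix $w\in W$, put $v_s=w+s(v-w)$ and
$F=\int_0^1u_j(q,v_s)(v^j-w^j)\,ds$. By the hypothesis,
$V_i(F)=\int_0^1\frac{d}{ds}\big(s\,u_i(q,v_s)\big)\,ds=u_i$.
\end{proof}

\section{Conditions on the multiplier for dissipative forces}

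For a symmetric $g$, define
\[
\omega=g_{ij}\,\eta^i\wedge dq^j .
\]
We will compare $\omega$ with 2-forms of the type
\begin{equation}
d(p_j\,dq^j)=V_i(p_j)\,\eta^i\wedge dq^j+H_i(p_j)\,dq^i\wedge dq^j .
\label{dtheta}
\end{equation}

\begin{lem}\label{curl}
Let $g$ be the Hessian of $L$. The force of $L$ is dissipative if and
only if $d\theta_L=\omega$.
\end{lem}

\begin{proof}
Since $[V_i,\Gamma]=\partial_i+V_i(f^k)V_k=2H_i-\partial_i$, we have
\begin{equation}
V_i(\sigma_j)=2H_i(p_j)
+\big(\Gamma(g_{ij})-\partial_ip_j-\partial_jp_i\big).
\label{jacobian}
\end{equation}
The bracket is symmetric in $i,j$. So $V_i(\sigma_j)$ is symmetric
exactly when $H_i(p_j)$ is. By Lemma~\ref{grad} the first property
means that $D$ exists, and by (\ref{dtheta}) the second means that
$d\theta_L=\omega$.
\end{proof}

\begin{prop}\label{exact}
A symmetric $g$ is a dissipative multiplier if and only if $\omega$ is
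exact.
\end{prop}

\begin{proof}
Necessity is contained in Lemma~\ref{curl}. Conversely, let
$\omega=d\lambda$ with $\lambda=a_j\,dq^j+c_j\,dv^j$. As $\omega$ has
no terms in $dv^i\wedge dv^j$, Lemma~\ref{grad} gives $c_j=V_j(\chi)$
for some $\chi$. The primitive $\lambda-d\chi$ of $\omega$ then has the
form $p_j\,dq^j$, and (\ref{dtheta}) shows that $V_i(p_j)=g_{ij}$. This
is symmetric, so $p_j=V_j(L)$ for some $L$. Now $L$ has Hessian $g$ and
$d\theta_L=\omega$, and Lemma~\ref{curl} supplies $D$.
\end{proof}

\begin{thm}[{\cite[Theorem~3]{MSC}}]\label{main}
A symmetric $g$ is a dissipative multiplier if and only if it satisfies
{\rm(\ref{conditions})}. In particular, $\Gamma$ has a dissipative
representation with a regular Lagrangian if and only if
{\rm(\ref{conditions})} has a non-singular symmetric solution.
\end{thm}

\begin{proof}
By Proposition~\ref{exact} and the Poincar\'e lemma, $g$ is a
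dissipative multiplier if and only if $d\omega=0$. We have
\[
d\eta^l=d\Gamma^l_k\wedge dq^k
=\Gamma^l_{ik}\,\eta^i\wedge dq^k-\onehalf R^l_{ik}\,dq^i\wedge dq^k ,
\]
so the product rule gives
\begin{align}
d\omega={}&V_k(g_{ij})\,\eta^k\wedge\eta^i\wedge dq^j
+g_{ij|k}\,\eta^i\wedge dq^j\wedge dq^k \notag\\
&-\onehalf\,g_{lk}R^l_{ij}\,dq^i\wedge dq^j\wedge dq^k .
\label{domega}
\end{align}
(The last term of $g_{ij|k}$ is symmetric in $j,k$ and contributes
nothing.) The three sums contain two, one and no factors $\eta$, so
$d\omega=0$ if and only if each vanishes, that is,
\[
V_k(g_{ij})=V_i(g_{kj}),\qquad g_{ij|k}=g_{ik|j},\qquad
\sum_{i,j,k}g_{lk}R^l_{ij}=0,
\]
the last sum being cyclic. As $g$ is symmetric, these are the
conditions (\ref{conditions}).
\end{proof}

The proof also explains an observation made in \cite{MSC}, namely that
the last two conditions in (\ref{conditions}) are integrability
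conditions of the conservative problem. That problem requires $\omega$
to be closed and invariant under $\Gamma$ \cite{Cra81}. The dissipative
problem retains the first requirement and drops the second.

\section{Prescribed forces and the gyroscopic case}

The remaining multiplier theorems of \cite{MSC} are stated in terms of
the dynamical covariant derivative and the Jacobi endomorphism,
\begin{align*}
(\nabla g)_{ij}&=\Gamma(g_{ij})-g_{ik}\Gamma^k_j-g_{jk}\Gamma^k_i,\\
\Phi^i_j&=-\partial_jf^i-\Gamma^i_k\Gamma^k_j-\Gamma(\Gamma^i_j).
\end{align*}
We abbreviate
\[
\Psi=g_{kj}\Phi^k_i\,dq^i\wedge dq^j,\qquad
\rho=\onehalf\,g_{lk}R^l_{ij}\,dq^i\wedge dq^j\wedge dq^k ,
\]
so that $\Psi(X,Y)=g(\Phi X,Y)-g(X,\Phi Y)$ and $\rho(X,Y,Z)$ is the
cyclic sum in (\ref{conditions}). A form is called {\em basic\/} if it
is a form on $U$. On forms involving only the $dq^i$, the contraction
$i_\Gamma$ is contraction with $\T=v^i\partial_i$. Dissipative forces
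are thus the forms $\theta_D$, and gyroscopic forces are the forms
$i_\Gamma\Omega$ with $\Omega=\onehalf\Omega_{ij}\,dq^i\wedge dq^j$
basic.

We have $\lie dq^i=\eta^i-\Gamma^i_k\,dq^k$ and
\[
\lie dv^i=df^i=(\partial_kf^i+2\Gamma^i_l\Gamma^l_k)\,dq^k
-2\Gamma^i_k\eta^k ,
\]
whence $\lie\eta^i=-\Gamma^i_k\eta^k-\Phi^i_k\,dq^k$. Since
$g_{ij}\eta^i\wedge\eta^j=0$, it follows that
\begin{equation}
\lie\omega=(\nabla g)_{ij}\,\eta^i\wedge dq^j-\Psi . \label{lieomega}
\end{equation}
Next, let $F$ be a function with Hessian $g$ and momenta $p_j$. Put
$b_{ij}=H_i(p_j)-H_j(p_i)$ and $b=\onehalf b_{ij}\,dq^i\wedge dq^j$.
Using $\partial_ip_j=H_i(p_j)+\Gamma^k_ig_{kj}$, we can rewrite
(\ref{dtheta}) and (\ref{jacobian}) as
\begin{equation}
d\theta_F=\omega+b,\qquad V_i(\sigma_j)=(\nabla g)_{ij}+b_{ij}.
\label{split}
\end{equation}
In this section the force is constrained in advance, and we do correct
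a provisional Lagrangian $F$, as in \cite{MSC,CMS,BC}. One lemma serves
for all three theorems.

\begin{lem}\label{normal}
Suppose that $g$ and $\DV g$ are symmetric and that $\nabla g$ is the
Hessian of a function $D$. Then $g$ is the Hessian of some $F$. For any
such $F$ the form $b$ is basic, $db=\rho$, and there is a basic 1-form
$\beta$ such that
\begin{equation}
\sigma_F=\theta_D+i_\Gamma b+\beta,\qquad
\lie\omega=d\theta_D-i_\Gamma db+d\beta . \label{normalform}
\end{equation}
\end{lem}

\begin{proof}
Two applications of Lemma~\ref{grad} give $F$. By (\ref{split}), the
functions $u_j=\sigma_j-V_j(D)$ satisfy $V_i(u_j)=b_{ij}$. So
$V_kV_i(u_j)$ is symmetric in $k,i$ and skew in $i,j$, and therefore
vanishes. Hence $b$ is basic and $u_j=b_{ij}v^i+\beta_j(q)$, which is
the first equation. Now take the exterior derivative of
$\sigma_F=\lie\theta_F-dF$ to get
\[
d\theta_D+d\,i_\Gamma b+d\beta=\lie\omega+\lie b .
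\]
By Cartan's formula this is the second equation. Finally
$db=-d\omega$ contains no factor $\eta$, so it equals $\rho$ by
(\ref{domega}).
\end{proof}

In the next statement $\dver\dhor D$ denotes
$V_iH_j(D)\,dq^i\wedge dq^j$. This equals $-H_iV_j(D)\,dq^i\wedge dq^j$,
because $[V_i,H_j]=-\Gamma^k_{ij}V_k$ is symmetric in $i,j$. The case
$\Omega=0$ is Theorem~1 of \cite{MSC}, and the case $D=0$ is Theorem~2
of that paper.

\begin{thm}\label{prescribed}
Let a function $D$ and a basic 2-form $\Omega$ be given. A symmetric
$g$ is the Hessian of some $L$ with force $\theta_D+i_\Gamma\Omega$ if
and only if $\DV g$ is symmetric and
\begin{equation}
(\nabla g)_{ij}=V_iV_j(D),\qquad
\Psi=\dver\dhor D+i_\Gamma d\Omega . \label{withD}
\end{equation}
\end{thm}

\begin{proof}
By (\ref{dtheta}) and (\ref{lieomega}), the pair (\ref{withD}) is
equivalent to $\lie\omega=d\theta_D-i_\Gamma d\Omega$.

If $L$ exists, then $\DV g$ is symmetric and
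$V_i(\sigma_j)=V_iV_j(D)+\Omega_{ij}$. Comparing symmetric and skew
parts with (\ref{split}), we find $(\nabla g)_{ij}=V_iV_j(D)$ and
$b=\Omega$. Lemma~\ref{normal} applies with $F=L$ and $\beta=0$, and
gives the required equation.

Conversely, that equation and (\ref{normalform}) give
$d\beta=i_\Gamma d(b-\Omega)$. The left side is independent of $v$ and
the right side is linear in $v$, so $d\beta=0$ and $d(b-\Omega)=0$.
Write $\beta=d\varphi$ and $b-\Omega=d\alpha$ on $U$. The function
$\alpha_jv^j-\varphi$ has zero Hessian and force
$i_\Gamma d\alpha+d\varphi$. Hence $L=F-\alpha_jv^j+\varphi$ has
Hessian $g$ and force $\theta_D+i_\Gamma\Omega$.
\end{proof}

\begin{thm}\label{gyro}
A symmetric $g$ is a gyroscopic multiplier if and only if $\DV g$ is
symmetric, $\nabla g=0$ and $\Psi=i_\Gamma\rho$, that is,
\[
g(\Phi X,Y)-g(X,\Phi Y)=\sum_{X,Y,\T}g(R(X,Y),\T).
\]
\end{thm}

\begin{proof}
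If $L$ has Hessian $g$ and force $i_\Gamma\Omega$, the preceding proof
shows that $\DV g$ is symmetric, $\nabla g=0$, $b=\Omega$ and
$\Psi=i_\Gamma db$. Moreover $db=\rho$ by Lemma~\ref{normal}.
Conversely, that lemma with $D=0$ gives a basic $b$ with $db=\rho$.
Then (\ref{withD}) holds with $D=0$ and $\Omega=b$, and
Theorem~\ref{prescribed} applies.
\end{proof}

This is Theorem~4 of \cite{MSC}. Sufficiency is proved there under the
additional assumption that $g(\Phi\,\cdot\,,\cdot)$ is smooth on the
zero section. Our domain need not meet the zero section, so for the
local statement the assumption can be dropped.

\section{Examples and concluding remarks}

Proposition~\ref{exact} allows one to test a multiplier without
computing any curvature. Take the second example of \cite{MSC},
\[
\ddot q_1=q_2\dot q_1\dot q_3,\qquad \ddot q_2=\dot q_3^2,\qquad
\ddot q_3=\dot q_1^2-q_2^{-1}\dot q_2\dot q_3,
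\]
with $g=\mathrm{diag}(4,1,2q_2)$. The terms in $dq_1\wedge dq_3$ cancel
from $\omega$, leaving
\begin{align*}
\omega&=4\,dv_1\wedge dq_1+dv_2\wedge dq_2+2q_2\,dv_3\wedge dq_3
+2v_3\,dq_2\wedge dq_3\\
&=d(4v_1\,dq_1+v_2\,dq_2+2q_2v_3\,dq_3).
\end{align*}
We read off $L=2v_1^2+\onehalf v_2^2+q_2v_3^2$. Its force has
components $(4q_2v_1v_3,\,0,\,2q_2v_1^2)$, so $D=2q_2v_1^2v_3$, in
agreement with \cite{MSC}.

Proposition~\ref{exact} also holds globally when $\Gamma$ and $g$ are
defined on all of $TQ$. The form $\omega$ is independent of the chart,
and so is the integral in Lemma~\ref{grad} when $w=0$, because the
$c_j$, $p_j$ and $\sigma_j$ all transform as covectors. Now $TQ$
retracts onto its zero section. Hence $L$ and $D$ exist on $TQ$ if and
only if (\ref{conditions}) holds and the restriction
\[
g_{ij}(q,0)\,\Gamma^i_k(q,0)\,dq^k\wedge dq^j
\]
of $\omega$ to the zero section is exact on $Q$. A criterion of the
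same kind for the conservative problem with a Riemannian multiplier is
given by Lackey \cite{Lackey}. For an example, let $g$ be the round
metric on $S^2$, $K$ its kinetic energy and $\Omega$ the area form, and
let $\Gamma$ be the system for which $K$ has force $i_\Gamma\Omega$. By
(\ref{split}), $\omega=d\theta_K-\Omega$, which is closed but not
exact. So $g$ is a dissipative multiplier near each point, but not on
the whole of $TS^2$.

Finally, suppose that $f^i$, $g$, $L$ and $D$ may depend on time. Add
$\partial/\partial t$ to $\Gamma$, and let $d$ act on $(q,v)$ only,
with $t$ as a parameter. The commutator $[V_i,\Gamma]$ is unchanged,
and the primitives in the Poincar\'e lemma depend smoothly on
parameters. The proofs in Section~3 therefore apply as they stand, and
Theorem~\ref{main} holds for time-dependent systems with the same three
conditions.

\end{document}
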